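\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cnt}{\mathrm{cnt}}
\newcommand{\SDW}{\mathrm{SDW}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\fin}{\mathrm{fin}}

\title{On Social Distancing for Many Agents:\\
Time-Optimal Motion of Unit Squares is NEXP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

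\begin{document}
\maketitle

\begin{abstract}
The \emph{flipped Fr\'echet measure} of Filtser, Goswami, Mitchell and Polishchuk is the largest separation that two agents can keep while traversing two curves. It is the simplest case of a general problem proposed by the same authors: there are $k$ agents, some follow given curves, the others roam in given domains, and all of them should stay as far apart as possible.

We prove that the general problem is $\NEXP$-complete under the $L_\infty$ distance and $\NEXP$-hard under the Euclidean distance. This holds in the plane, with domains of constant complexity, and with at most twelve agents that follow curves. In particular, the problem unconditionally has no polynomial-time algorithm.

The same method determines the complexity of time-optimal multi-robot motion planning. Deciding whether unit squares of unit speed can reach their targets in a polygon with holes by a given deadline is $\NEXP$-complete if speed is measured in $L_1$ or $L_\infty$, and $\NEXP$-hard for Euclidean speed. Without the deadline, the problem is known to be $\PSPACE$-complete.
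\end{abstract}

{\small\setcounter{tocdepth}{2}\tableofcontents}

\section{Introduction}

The Fr\'echet distance measures how close two agents can stay while each of them walks along a curve. Filtser, Goswami, Mitchell and Polishchuk~\cite{FGMP} reversed the objective and asked how far apart the agents can stay. They also studied the case in which one agent, Red, has a mission to follow a curve, while the other, Blue, moves freely in a polygon or a graph. For two agents they obtained efficient algorithms in all of these settings.

Social distancing, however, is a question about crowds. In the general problem proposed in~\cite{FGMP} there are $k$ agents, each with its own domain. Some agents have missions, and there may be speed limits and deadlines. How hard is it to find the best possible separation? How hard is it to find the fastest motion that keeps a given separation? Even for $k$ curves in the plane, the existence of an algorithm that is polynomial in $k$ was left open in~\cite{FGMP}.

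The natural guess for the general problem is $\PSPACE$-completeness. A configuration is a list of $2k$ numbers, and motion planning with many degrees of freedom is in $\PSPACE$~\cite{Canny88}. In this article we show that the guess is wrong, unless $\PSPACE=\NEXP$. A constant number of agents that may not walk backwards raises the complexity to nondeterministic exponential time, and so does a deadline. The reason is that the delay of an agent is a real number that the agent cannot make up for. A crowd can halve such numbers and hand them on exponentially many times, and so use them as a memory of exponential size.

\vspace{5pt}
\noindent\textbf{Related Work.}
Keeping separation $1$ among $k$ points is the same as moving $k$ disks (Euclidean distance) or squares ($L_\infty$ distance) without collisions. Hopcroft, Schwartz and Sharir~\cite{HSS84} proved that deciding the existence of a collision-free motion is $\PSPACE$-hard for rectangles. This was extended to unit squares by Solovey and Halperin~\cite{SH16}, and to unit squares in a simple polygon and unit disks in a polygon with holes by Abrahamsen et al.~\cite{ABB25}. Coordinating robots along fixed paths of a grid is $\NP$-hard even in very restricted cases; see~\cite{AGHU23} and the references there.

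Less is known about \emph{optimal} motion, which is among the topics of the problem collection~\cite{AH24}. Minimizing the makespan, that is, the time of completion, is $\NP$-hard for many robots on a grid~\cite{DFKMS19} and for two squares in a rectilinear polygon with holes~\cite{ABHSS}. For approximation schemes, see~\cite{AHS25,BLSX26}. To our knowledge, the best previous lower bound for the makespan of many squares was the $\PSPACE$-hardness inherited from feasibility.

Several of our ingredients have precedents. Canny and Reif~\cite{CR87} encoded information in the low-order bits of positions to prove that shortest paths in $\R^3$ are $\NP$-hard. They also proved $\NEXP$-hardness for compliant motion in $\R^3$ with uncertainty in control; our problems involve no uncertainty. Brihaye et al.~\cite{BDGORW} proved that time-bounded reachability for hybrid automata with non-negative rates is $\NEXP$-complete. As they do, we store exponentially long words in real variables. However, a hybrid automaton comes with directed, instantaneous transitions and resets, and our agents have none of these. Rows and columns of squares that carry signals across each other appear in~\cite{AS24,ABB25}. Making curved constraints almost linear by working at a doubly exponentially small scale is an idea from $\exists\R$-hardness proofs~\cite{MS21}.

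\vspace{5pt}
\noindent\textbf{Our results.}
In Section~\ref{sec:curves} we define the general problem and show that the flipped Fr\'echet measure of $k$ curves is $\NP$-hard (Theorem~\ref{thm:curves}). This answers the question of~\cite{FGMP} negatively, unless $\mathsf P=\NP$. The reduction is short and in the spirit of the known results on fixed paths.

Our main results concern agents that can also move back and forth. In Section~\ref{sec:clauses} we prove that two reachability problems over linear inequalities are $\NEXP$-hard. We then realize these problems in the plane (Sections~\ref{sec:squares} and~\ref{sec:euclid}) and obtain the following.
\begin{itemize}
\item Social distancing under the $L_\infty$ distance is $\NEXP$-complete (Theorem~\ref{thm:linf}).
\item Minimum-makespan motion planning for unit squares in a polygon with holes is $\NEXP$-complete for $L_1$ and $L_\infty$ speeds, and $\NEXP$-hard for Euclidean speed (Theorem~\ref{thm:makespan}). The input lies on a grid of polynomial size, and only the deadline is a large number.
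\item Social distancing under the Euclidean distance is $\NEXP$-hard (Theorem~\ref{thm:euclid}).
\end{itemize}
By the time hierarchy theorems, none of these problems is in $\NP$, and for some $c>0$ none can be solved in time $O(2^{n^c})$, where $n$ is the input length. These consequences need no complexity assumption. Our results concern the exact problems, and we make no claim about approximation.

\section{Flipped Fr\'echet measure for many agents}\label{sec:curves}

All input numbers are rationals written in binary, and $\poly$ denotes a polynomial in the input length. We use the two colors of~\cite{FGMP} for the two kinds of agents.

A \emph{Red} agent is given a polygonal curve in the plane, which it must traverse continuously from start to end without backtracking. A \emph{Blue} agent is given a domain, which is a closed polygon, a segment or a point, and it moves continuously in this domain. A start and a target may be prescribed for a Blue agent; otherwise it chooses them. A \emph{motion} $\pi=(\pi_1,\dots,\pi_k)$ assigns such a movement $\pi_i:[0,1]\to\R^2$ to every agent. There is no bound on speeds.

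\begin{definition}[Social distance width]
For $p\in\{2,\infty\}$, the \emph{social distance width} of a set of agents is
\[
\SDW_p=\sup_{\pi}\ \min_{t\in[0,1]}\ \min_{i\ne j}\ \|\pi_i(t)-\pi_j(t)\|_p .
\]
If all agents are Red, then $\SDW_2$ is the \emph{flipped Fr\'echet measure} of their curves.
\end{definition}

\begin{definition}[Makespan problem]
Let $p\in\{1,2,\infty\}$. We are given a closed polygon with holes, start and target placements for $k$ axis-parallel unit squares, and a deadline $T$. The question is whether the squares can translate to their targets within time $T$, staying in the polygon, keeping their interiors disjoint, and moving at $L_p$ speed at most $1$.
\end{definition}

We first consider the case in which all agents are Red. Here the supremum is attained, by compactness of the set of monotone paths in the parameter space.

\begin{theorem}\label{thm:curves}
It is $\NP$-hard to decide whether the flipped Fr\'echet measure of $k$ polygonal curves in the plane is at least $1$.
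\end{theorem}

\begin{proof}
It is $\NP$-hard to decide whether the vertices of a digraph can be colored with $0$ and $1$ so that no directed cycle is monochromatic~\cite{BFJKM04}. For each vertex $v$ we draw an axis-parallel \emph{road} with two lanes at distance $1/2$. Agents $v_0$ and $v_1$ travel along the two lanes in opposite directions, starting and ending at private places far from all roads. They cannot pass each other, even at a bend, so one of them leaves the road before the other enters it.

For each arc $u\to v$ and each $b\in\{0,1\}$ we create a \emph{gate}. In local coordinates, the lanes of $v_{1-b},v_b,u_{1-b},u_b$ run along the lines $y=-\frac12,0,\frac32,2$, respectively, and a gate agent travels from $(0,\frac12)$ to $(0,1)$. Agent $u_{1-b}$ can pass only while the gate agent is at its start, and $v_b$ can pass only when it is at its end. The other two lanes are never blocked. We say that $u_{1-b}$ \emph{releases} the gate and $v_b$ \emph{waits} for it. We route the roads so that every agent meets the gates it releases before a designated middle point of its road, and the gates it waits for after that point. Apart from gates and transversal crossings the roads are far apart, and gates, crossings and middle points are far from each other.

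Suppose that separation $1$ can be kept. Give $v$ the color $b$ if $v_b$ uses the road first. If $u\to v$ and both have color $b$, then $u_b$ leaves its road before $u_{1-b}$ passes the gate, which happens before $v_b$ leaves its road. Hence there is no monochromatic cycle.

Conversely, given a valid coloring, call $v_b$ the \emph{first} agent of $v$ if $v$ has color $b$. We move one agent at a time, and move a gate agent as soon as its releaser has reached its middle point. Initially all first agents go to their middle points. Then we process the vertices in an order that is topological within each color. The first agent of the current vertex finishes its curve, and the second agent goes to its middle point. This is possible because every gate that the first agent waits for is released either by a first agent or by the second agent of an earlier vertex. Finally, all second agents finish.
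\end{proof}

\section{Motion under linear clauses}\label{sec:clauses}

In this section we set the geometry aside. An \emph{atom} is an inequality $\lambda(z)\le0$, where $\lambda$ is an affine function of $z\in\R^n$. A \emph{clause} is a disjunction of two atoms, which may be equal. A \emph{system} consists of a set of clauses, including an upper and a lower bound for each variable, and two points $z^\ini,z^\fin$ that satisfy all clauses. A \emph{feasible path} is a continuous path from $z^\ini$ to $z^\fin$ along which all clauses hold. We consider two kinds of systems.
\begin{itemize}
\item A \emph{timed system} has a deadline $T$. A solution is a feasible path defined on $[0,T]$ on which every variable changes at speed at most $1$.
\item A \emph{monotone system} has a set of \emph{monotone variables}. A solution is a feasible path on which these variables never decrease.
\end{itemize}
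A system is \emph{simple} if every atom involves one or two variables, with coefficients in $\{\pm1,\pm\frac12\}$.

\subsection{Upper bounds}

\begin{observation}\label{obs:shortcut}
Let $\pi:[0,1]\to\R^n$ be a path in a union of $Q$ closed convex sets. There are times $0=t_0<\dots<t_\ell=1$, with $\ell\le Q$, such that for every $i$ one of the sets contains both $\pi(t_i)$ and $\pi(t_{i+1})$.
\end{observation}

\begin{proof}
Given $t_i<1$, one of the sets contains $\pi(t)$ for times $t>t_i$ arbitrarily close to $t_i$, and hence also $\pi(t_i)$. Let $t_{i+1}$ be the last time at which $\pi$ is in this set. No set is chosen twice.
\end{proof}

Interpolating linearly between these times gives a path in the same union. It preserves the monotonicity of any coordinate, as well as speed bounds in any norm.

\begin{lemma}\label{lem:upper}
The supremum defining $\SDW_\infty$ is attained, and deciding whether $\SDW_\infty\ge\delta$ is in $\NEXP$. The makespan problem is in $\NEXP$ for $p\in\{1,\infty\}$.
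\end{lemma}

\begin{proof}
Describe a Red agent by its curve parameter and a Blue agent by its position, and cut each domain into polynomially many convex pieces. A \emph{type} selects an edge for each Red agent, a piece for each Blue agent, and one of the four inequalities $\pm(x_i-x_j)\ge\delta$, $\pm(y_i-y_j)\ge\delta$ for each pair of agents. There are $Q\le2^\poly$ types, and each defines a closed convex set. By Observation~\ref{obs:shortcut}, it suffices to consider sequences of at most $Q$ types, with one linear move per type. For a fixed sequence, the conditions on the breakpoints and on $\delta$ form a linear program of exponential size. So the supremum is attained, and an algorithm can guess the sequence and solve the program.

For the makespan problem, the set of valid positions of one square is a union of polynomially many closed convex polygons, possibly degenerate. We take $\delta=1$ and add the times of the breakpoints as variables. For $p\in\{1,\infty\}$ the speed bounds are linear constraints.
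\end{proof}

The same argument gives a gap that we will need for the Euclidean distance. A \emph{$\gamma$-solution} of a monotone system is a continuous path such that the monotone variables never decrease, the endpoints are within $L_\infty$ distance $\gamma$ of $z^\ini$ and $z^\fin$, and at all times every clause has an atom with $\lambda(z)\le\gamma$.

\begin{lemma}\label{lem:gap}
If a monotone system has no solution, then it has no $\gamma$-solution for $\gamma\le2^{-2^\poly}$, for a fixed polynomial $\poly$.
\end{lemma}

\begin{proof}
Now a type selects one atom from each clause. For each sequence of at most $Q$ types, the least $\gamma\ge0$ that admits a piecewise linear $\gamma$-solution following this sequence is the optimum of a linear program of exponential size. This optimum is positive, and it is a rational number with $2^\poly$ bits. By Observation~\ref{obs:shortcut}, no other paths need to be considered.
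\end{proof}

\subsection{A hard problem with four registers}

A \emph{machine} has states $a\in\{0,1\}^m$. It is given by an even number $N\ge4$ in binary, two states $a^\ini,a^\fin$, and Boolean circuits for a counter $\cnt(a)\in\{0,\dots,N\}$, two outputs $u(a),v(a)\in\{0,1,\bot\}$, and a step relation $a\to a'$. We require that $\cnt(a^\ini)=0$, that $\cnt(a^\fin)=N$, and that every step increases the counter by exactly $1$. A \emph{run} is a sequence $a^\ini=a_0\to a_1\to\dots\to a_N=a^\fin$.

Each state $a$ defines a map $f_a:\R^4\to\R^4$. It replaces
\[
(r_1,r_2)\ \text{ by }\ \Big(\frac{r_1+u(a)}2,\ \frac{r_2-u(a)}2\Big),
\qquad
(r_3,r_4)\ \text{ by }\ \Big(\frac{r_3+v(a)}2,\ \frac{r_4-v(a)}2\Big),
\]
except that a pair is left unchanged if its output is $\bot$. A vector $r$ \emph{passes} if $r_1+r_4\ge0$ and $r_2+r_3\ge0$. The \emph{register values} of a run are $r^0=0$ and $r^j=f_{a_j}(r^{j-1})$ for $1\le j<N$. They lie in $[-1,1]^4$. The run is \emph{accepting} if $r^{N-1}$ passes.

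\begin{lemma}\label{lem:machine}
It is $\NEXP$-hard to decide whether a machine has an accepting run.
\end{lemma}

\begin{proof}
The following problem is $\NEXP$-complete~\cite[Chapter~20]{Pap94}. Given a set of tiles, horizontal and vertical compatibility relations, a tile for the first cell, and a number $W$ in binary, decide whether the $W\times W$ square has a compatible tiling.

The machine scans the cells row by row. For each cell it guesses a tile and, except in the last row, a \emph{prediction} of the tile in the same column of the next row. It checks the first cell, the compatibility of each tile with its predecessor in the row, and the compatibility of each tile with its prediction. Using codes of fixed length and one bit per step, it writes all predictions to the output $u$ and all tiles of rows $2,\dots,W$ to the output $v$. It ends with a few silent steps that erase its memory and make $N$ even. A state needs only polynomially many bits.

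In every run the two output words have the same length $L$. Hence $r^{N-1}=(U,-U,V,-V)$, where $U=\sum_{i=1}^L u_i2^{i-1-L}$ and $V=\sum_{i=1}^L v_i2^{i-1-L}$. This vector passes if and only if $U=V$, that is, if and only if all predictions were correct.
\end{proof}

Agents can always be slower than we intend, so we will only be able to enforce inequalities. This is why each word is stored with both signs. Below, inequalities between vectors and the addition of a scalar to a vector are meant coordinatewise. The maps $f_a$ and the property of passing are monotone, which gives the following.

\begin{observation}\label{obs:lossy}
Let $a_0,\dots,a_N$ be a run. If there are vectors $\tilde r^0=0$ and $\tilde r^j\le f_{a_j}(\tilde r^{j-1})$, for $1\le j<N$, such that $\tilde r^{N-1}$ passes, then the run is accepting.
\end{observation}

\subsection{The controller}\label{sec:controller}

Fix a machine. Suppose that we are also given a list of atoms on some \emph{data variables}, and a circuit that selects for each state $a$ a sublist $\Psi(a)$. We construct clauses that step through a run and impose $\Psi(a_j)$ in step $j$.

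\vspace{5pt}
\noindent\textbf{The pendulum and the banks.}
We use a \emph{pendulum} $c\in[-3,3]$, two \emph{banks} $A^0,A^1\in[0,1]^m$, and variables $h^0,h^1\in[0,1]$. The clauses are
\[
(h^0\le0\ \vee\ c\le-3),\qquad (h^1\le0\ \vee\ c\ge3),\qquad
(\theta\le h^b\ \vee\ \theta\ge1-h^b)\ \text{ for each coordinate $\theta$ of $A^b$}.
\]
Thus $A^0$ is Boolean unless $c=-3$, and $A^1$ is Boolean unless $c=3$. At the start and at the target we have $c=3$ and $h^0=h^1=0$. Both banks hold $a^\ini$ at the start and $a^\fin$ at the target.

\vspace{5pt}
\noindent\textbf{The check.}
Consider the following condition on Boolean banks:
\begin{equation}\label{eq:check}
\text{the banks hold, in some order, states $a\to a'$, and all atoms of $\Psi(a')$ are true.}
\end{equation}
By De Morgan's laws, it is computed by a polynomial-size circuit of binary AND and OR gates whose inputs are the data atoms and the atoms $\theta\le0$ and $\theta\ge1$. We give each node of this circuit a variable $g\in[0,1]$, which is $0$ at the start and at the target. We add the clauses
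\begin{itemize}
\item $(g\le0\ \vee\ \lambda\le0)$ for an input node with atom $\lambda\le0$;
\item $g\le g'$ and $g\le g''$ for an AND gate with inputs $g',g''$;
\item $(g\le g'\ \vee\ g\le g'')$ for an OR gate with inputs $g',g''$;
\item $(g\ge1-c\ \vee\ g\ge1+c)$ for the output node.
\end{itemize}
By induction, a node with $g>0$ evaluates to true. Hence~\eqref{eq:check} holds whenever $|c|<1$.

A \emph{swing} of a feasible path is a closed time interval with $c=3$ at one end, $c=-3$ at the other, and $|c|<3$ in between. By continuity there are finitely many swings, and they alternate in direction. The intervals before, between and after the swings are the \emph{rests}, and rest $j$ precedes swing $j$.

\begin{lemma}\label{lem:controller}
A feasible path has at least $N$ swings, and at least $N+1$ rests in which a bank changes from one state to another. If it has exactly $N$ swings, then there is a run $a_0,\dots,a_N$ such that $\Psi(a_j)$ holds in swing $j$ whenever $|c|<1$.
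\end{lemma}

\begin{proof}
Let $N'$ be the number of swings. Both banks are Boolean and constant during a swing. In rest $j$ the pendulum touches only one end of its range, so only bank $j\bmod2$ can change. Let $a_j$ be the content of this bank in swing $j$, and let $a_0=a^\ini$. In swing $j$ the other bank holds $a_{j-1}$, so $|\cnt(a_j)-\cnt(a_{j-1})|=1$ by~\eqref{eq:check}. The bank holding $a_{N'}$ does not change in the last rest, so $a_{N'}=a^\fin$ and $N'\ge N$.

For each $i\in\{1,\dots,N\}$, consider the first $j$ with $\cnt(a_j)=i$. A bank changes in rest $j$. A bank also changes in the last rest, because the banks differ in the last swing and agree at the target. Finally, if $N'=N$, then $\cnt(a_j)=j$ for all $j$. So in swing $j$ condition~\eqref{eq:check} can hold only with $a=a_{j-1}$ and $a'=a_j$.
\end{proof}

Conversely, every run has a \emph{standard motion} of the controller. Rest $j$ takes one time unit, during which bank $j\bmod2$ moves linearly to $a_j$, where $a_{N+1}=a^\fin$. At time $s$ into the rest we set $h^{j\bmod2}=\min(s,1-s)$. Each swing takes six time units, at unit speed. In swing $j$, evaluate the circuit on the current banks, treating exactly the data atoms of $\Psi(a_j)$ as true. Set $g=\max(0,1-|c|)$ for the true nodes and $g=0$ for the others. All these variables have speed at most $1$. All clauses of the controller hold, provided that $\Psi(a_j)$ holds in swing $j$ whenever $|c|<1$.

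\subsection{Lower bound with a deadline}

\begin{lemma}\label{lem:timed}
It is $\NEXP$-hard to decide whether a simple timed system has a solution. This holds even if all numbers other than the deadline are multiples of $\frac12$ bounded by an absolute constant.
\end{lemma}

\begin{proof}
We use the controller with deadline $T=7N+1$. The data variables are three vectors $X^0,X^1,X^2\in[-3,8]^4$, with superscripts taken modulo $3$. At the start $X^0=2$ and $X^1=X^2=-2$, and at the target all coordinates are $7$. For a state $a$ with $\cnt(a)=j\ge1$, let $\Psi(a)$ say that
\[
X^j\le f_a(X^{j-1}-7)\quad\text{if } j<N,
\qquad\qquad
X^{N-1}-5\ \text{ passes}\quad\text{if } j=N.
\]
Only a constant number of distinct atoms occur here, and the system is simple. Put $t_j=7j-2$.

Suppose that there is a solution. A swing takes at least six time units, and a change of a bank takes at least one. By Lemma~\ref{lem:controller} and the choice of $T$, there are exactly $N$ swings, all at full speed, and every rest takes exactly one time unit. So the part of swing $j$ with $|c|<1$ is the interval $(t_j-2,t_j)$. Let $a_0,\dots,a_N$ be the run given by the lemma. By continuity, $\Psi(a_j)$ holds on all of $[t_j-2,t_j]$.

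Define $\tilde r^0=0$ and $\tilde r^j=X^j(t_j)$ for $1\le j<N$. The speed bound gives $X^{j-1}(t_j)\le\tilde r^{j-1}+7$. This is also true for $j=1$, since $X^0(0)=2$ and $t_1=5$. Hence $\tilde r^j\le f_{a_j}(\tilde r^{j-1})$. Similarly $X^{N-1}(t_N-2)-5\le\tilde r^{N-1}$, so $\tilde r^{N-1}$ passes. By Observation~\ref{obs:lossy}, the run is accepting.

For the converse, take an accepting run with register values $r^j$, and use its standard motion. For $0\le j<N$ let
\[
X^j(t)=r^j+(t-t_j)\qquad\text{for } t\in[t_j-2,\ t_{j+1}],\ t\ge0 .
\]
These values lie in $[-3,8]$. Between two such intervals a vector has $t_{j+3}-2-t_{j+1}=12$ time units, enough to cross its whole range. The moves from the start and to the target have length at most $1$, and there is enough time for them. At time $t_j-s$, where $0\le s\le2$ and $1\le j<N$, the condition $\Psi(a_j)$ reads $r^j-s\le f_{a_j}(r^{j-1}-s)$. This is true because $f_{a_j}$ has slope at most $1$ in each coordinate. On $[t_N-2,t_N]$ we have $X^{N-1}-5\ge r^{N-1}$, so $\Psi(a_N)$ holds as well. The claim now follows from Lemma~\ref{lem:machine}.
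\end{proof}

\subsection{Lower bound with monotone variables}

\begin{lemma}\label{lem:monotone}
It is $\NEXP$-hard to decide whether a simple monotone system has a solution. This holds even if there are ten monotone variables, each going from its lower bound to its upper bound.
\end{lemma}

\begin{proof}
The monotone variables are $X^0,X^1\in[0,N+1]^4$, $Y^0\in[0,N]$ and $Y^1\in[1,N+1]$. Superscripts are now taken modulo $2$. We use the controller and add the clauses
\[
(c\le2\ \vee\ Y^1\ge Y^0+1),\qquad (c\ge-2\ \vee\ Y^0\ge Y^1+1).
\]
For a state $a$ with $\cnt(a)=j\ge1$, we want $\Psi(a)$ to say that
\begin{equation}\label{eq:mono}
j-X^j\le f_a(j-1-X^{j-1})\quad\text{if } j<N,
\qquad\qquad
N-1-X^{N-1}\ \text{ passes}\quad\text{if } j=N.
\end{equation}
Each coordinate of the first condition has the form $x'\ge x+1$, or the form $x'\ge(x+B)/2$ for an integer $0\le B\le N+1$ that a circuit can compute from $a$. To keep the list of atoms polynomial, write $B=\sum_{i<\ell}B_i2^i$ in binary and replace the latter inequality by
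\[
d_0\ge x/2,\qquad d_{i+1}\ge d_i+B_i2^{i-1}\quad(0\le i<\ell),\qquad x'\ge d_\ell .
\]
Here $d_0,\dots,d_\ell\in[0,N+1]$ are further data variables, one set for each of the four coordinates. They are not monotone, and they are $0$ at the start and at the target.

In a solution, induction shows that $Y^{j+1}\ge j+1$ at the end of swing $j$. So there are at most $N$ swings, and Lemma~\ref{lem:controller} gives a run. Let $t_j$ be a time in swing $j$ with $c=0$, and define $\tilde r^0=0$ and $\tilde r^j=j-X^j(t_j)$. By monotonicity, $j-1-X^{j-1}(t_j)\le\tilde r^{j-1}$. Together with~\eqref{eq:mono}, this gives the hypotheses of Observation~\ref{obs:lossy}, so the run is accepting.

Conversely, use the standard motion of an accepting run. In rest $j<N$, raise $X^j$ to $j-r^j$, and move the variables $d_i$ to the least values allowed by $\Psi(a_j)$. The vector $X^j$ does not decrease, since its previous value is at most $j-1\le j-r^j$. In swing $j$, raise $Y^{j+1}$ to $j+1$ while $|c|\le2$. In the last rest, move all data variables to their targets. This is a solution.
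\end{proof}

\section{Social distancing for squares}\label{sec:squares}

In this section we realize a simple system by agents with $L_\infty$ separation $1$, that is, by unit squares. Each agent stays close to a \emph{home} position, and we describe it by its \emph{displacement} $(x,y)$ from home. Let $\rho=1/100$. Every domain is a subset of the box $|x|,|y|\le\rho$, and we list only the additional restrictions.

We first multiply all variables and constant terms of the system by a rational $\kappa>0$, so that they have absolute value at most $\rho/4$. Every atom can then be written as $\mu+\mu'\le0$, where each \emph{term} $\mu,\mu'$ has the form $\pm\alpha z_i+\beta$ with $\alpha\in\{1,\frac12,\frac14\}$ and $|\beta|\le\rho/4$. An atom with one variable is split into two equal halves.

\subsection{A network of rods}\label{sec:network}

The network consists of \emph{nodes}, which are agents with integer homes, and directed \emph{rods} between nodes. A rod with unit direction $d$ from a home $P$ to a home $P+Ld$ consists of agents with homes $P+id$, for $0<i<L$. Their displacements are restricted to multiples of $d$. For an agent of the rod, or a node at one of its ends, the \emph{advance} is the inner product of its displacement with $d$. Every rod is labeled with an affine function of $z$, called its \emph{signal}.

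In this section all rods are axis-parallel. We use the following gadgets, and their rotated and reflected copies (see Figure~\ref{fig:gadgets}).
\begin{itemize}
\item A \emph{source} for the variable $z_i$ is a node with displacement $(z_i,\frac{12}5z_i)$. A rod with signal $z_i$ leaves to the right, and a rod with signal $-z_i$ leaves to the left.
\item A \emph{splitter} is a node with domain $y\ge\alpha x+\beta$, where $\alpha>0$. A rod with signal $\mu$ enters from the left, and a rod with signal $\alpha\mu+\beta$ leaves upwards. Optionally, a rod with signal $\mu$ leaves to the right.
\item A \emph{crossing} is a node with no additional restriction. One signal enters from the left and leaves to the right, and another enters from below and leaves upwards.
\item A \emph{clause gadget} for $(\mu_1+\mu_2\le0\ \vee\ \mu_3+\mu_4\le0)$ has two nodes with homes $P$ and $P+(1,1)$, and no additional restriction. The signals $\mu_1$ and $\mu_3$ enter the first node from the left and from below. The signals $\mu_2$ and $\mu_4$ enter the second node from the right and from above.
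\end{itemize}
To keep different rods at a node from touching, we shift the homes of the rod agents adjacent to the node. Relative to the node, and in the coordinate frame of its gadget, the right, upper, left and lower neighbors have homes
\[
(1,\tfrac14),\qquad(-\tfrac14,1),\qquad(-1,-\tfrac14),\qquad(\tfrac14,-1).
\]

\begin{figure}[h]
\centering
\newcommand{\nodesq}[2]{\draw[fill=gray!35] (#1-.5,#2-.5) rectangle (#1+.5,#2+.5);}
\newcommand{\rodsq}[3]{\draw (#1-.5,#2-.5) rectangle (#1+.5,#2+.5); \node at (#1,#2) {$#3$};}
\begin{tikzpicture}[scale=0.8]
\begin{scope}
\nodesq{0}{0}\rodsq{1}{.25}{\rightarrow}\rodsq{-1}{-.25}{\leftarrow}
\fill (.43,-.668)--(.57,-.332)--(.57,-.668)--cycle;
\fill (-.43,.668)--(-.57,.332)--(-.57,.668)--cycle;
\node at (0,-2) {source};
\end{scope}
\begin{scope}[xshift=4.3cm]
\nodesq{0}{0}\rodsq{1}{.25}{\rightarrow}\rodsq{-1}{-.25}{\rightarrow}\rodsq{-.25}{1}{\uparrow}
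\fill (.35,-.65)--(.65,-.35)--(.65,-.65)--cycle;
\node at (0,-2) {splitter};
\end{scope}
\begin{scope}[xshift=8.6cm]
\nodesq{0}{0}\rodsq{1}{.25}{\rightarrow}\rodsq{-1}{-.25}{\rightarrow}
\rodsq{-.25}{1}{\uparrow}\rodsq{.25}{-1}{\uparrow}
\node at (0,-2) {crossing};
\end{scope}
\begin{scope}[xshift=12.9cm]
\nodesq{0}{0}\nodesq{1}{1}\rodsq{-1}{-.25}{\rightarrow}\rodsq{.25}{-1}{\uparrow}
\rodsq{2}{1.25}{\leftarrow}\rodsq{.75}{2}{\downarrow}
\node at (.5,-2) {clause};
\end{scope}
\end{tikzpicture}
\caption{The gadgets. Nodes are gray, and arrows show the directions of the rods. The black triangles (enlarged) are among the obstacles used in Section~\ref{sec:makespan}.}
\label{fig:gadgets}
\end{figure}

We create one source per variable and one clause gadget per clause. For each term of each clause, a splitter taps the term from the appropriate signal $\pm z_i$, and an axis-parallel route leads it to its clause gadget. We put a splitter with $\alpha=1$ and $\beta=0$ at every bend, and a crossing wherever two routes meet. We spread out the drawing so that rods have length at least $5$, and parts that do not meet at a gadget are at distance at least $5$. This takes polynomial time and area.

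For a point $z$ within the bounds of the system, the \emph{canonical placement} of $z$ puts the sources at $z$, and makes every advance along a rod, including those of its end nodes, equal to its signal. All agents then lie in their domains.

\begin{lemma}\label{lem:network}
If the agents lie in their domains and have $L_\infty$ separation at least $1$, then the point $z$ given by the sources satisfies all clauses. Conversely, if $z$ satisfies all clauses, then its canonical placement has separation at least $1$.
\end{lemma}

\begin{proof}
Two consecutive agents along a rod, including its end nodes, have distance at least $1$ if and only if the advance of the later one is at least that of the earlier one. The two nodes of a clause gadget, with displacements $(x,y)$ and $(x',y')$, have distance at least $1$ if and only if $x\le x'$ or $y\le y'$. All other pairs have homes at distance at least $5/4$ and impose no constraint. This proves the second statement.

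For the first, induction from the sources shows that every advance along a rod is at least its signal. So in a clause gadget we have $x\ge\mu_1$, $-x'\ge\mu_2$, $y\ge\mu_3$ and $-y'\ge\mu_4$. Hence $\mu_1+\mu_2\le0$ or $\mu_3+\mu_4\le0$.
\end{proof}

\begin{theorem}\label{thm:linf}
Deciding whether $\SDW_\infty\ge1$ is $\NEXP$-complete. This holds even if there are ten Red agents, each traversing a single segment, and every Blue agent has a convex domain of constant complexity.
\end{theorem}

\begin{proof}
Membership is Lemma~\ref{lem:upper}. For hardness, build the network for a system from Lemma~\ref{lem:monotone}. The sources of the monotone variables are Red, and all other agents are Blue. Starts and targets are given by the canonical placements of $z^\ini$ and $z^\fin$. The canonical placement depends continuously on $z$. So by Lemma~\ref{lem:network}, a motion with separation $1$ exists if and only if the system has a solution. Since the supremum is attained, this is equivalent to $\SDW_\infty\ge1$.
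\end{proof}

\subsection{Minimizing the time of completion}\label{sec:makespan}

We now replace the individual domains by one shared polygon, and the missions by a deadline.

\begin{theorem}\label{thm:makespan}
The makespan problem for unit squares is $\NEXP$-complete for $p\in\{1,\infty\}$ and $\NEXP$-hard for $p=2$. Hardness holds even if all coordinates are polynomially bounded multiples of a fixed rational number. It also holds if the squares are unlabeled, so that any square may go to any target.
\end{theorem}

\begin{proof}
Membership is Lemma~\ref{lem:upper}. For hardness, build the network for a system from Lemma~\ref{lem:timed}, and center a unit square at each agent. Here $\kappa$ is an absolute constant. The start and target placements are the canonical ones.

\vspace{5pt}
\noindent\emph{The polygon.} We take a large rectangle and cut out the following holes. Coordinates are relative to the home of the agent, and for nodes they are in the frame of the gadget.
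\begin{enumerate}[(i)]
\item For every node, the rectangle $[0.51,0.55]\times[-0.40,-0.35]$ and its rotations about the home by multiples of $90^\circ$.
\item For every rod agent, two axis-parallel squares of side $0.1$. They touch the two sides of the agent's square that are parallel to the rod, and are centered at the midpoints of these sides in the direction of the rod.
\item For every splitter, the right triangle with axis-parallel legs that lies below the hypotenuse
\[
\{(\tfrac12+s,\ -\tfrac12+\alpha s+\beta):\ |s|\le2\rho\}.
\]
For every source, the same triangle with $\alpha=\frac{12}5$ and $\beta=0$, and its reflection through the home.
\end{enumerate}
The holes in (i) lie next to the quarters of the sides that the shifted neighbors leave uncovered. Each triangle is within $L_\infty$ distance $0.05$ of a corner of its node. The only neighbor that could come that close to this corner is absent from the gadget (see Figure~\ref{fig:gadgets}). Thus the holes are pairwise disjoint, and a square in its domain does not meet the holes of any other agent. It also does not overlap its own holes. For a triangle, this is because $y\ge\alpha x+\beta$ puts the lower right corner, and hence the whole square, on or above the line of the hypotenuse.

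Conversely, consider a collision-free placement in which all displacements have $L_\infty$ norm at most $2\rho$. By (i), all nodes are in their boxes. By (ii), rod agents are displaced only along their rods. Their advances lie between those of the two end nodes, so they are in their boxes too. If a splitter had $y<\alpha x+\beta$, then the right side of its square would cross the hypotenuse at $s=x$, and the square would overlap the triangle. In the same way, the two triangles keep a source on its line. So every agent is in its domain, and all displacements have norm at most $\rho$. By continuity, no square can ever leave its domain. In particular, labels are irrelevant.

\vspace{5pt}
\noindent\emph{The deadline.} Let $\nu=\|(1,\frac{12}5)\|_p$, which is $\frac{17}5$, $\frac{13}5$ or $\frac{12}5$. A source has speed at most $1$ if and only if its (scaled) variable has speed at most $1/\nu$. In the canonical placement, each coordinate of any other agent depends on at most one variable, with a coefficient of absolute value at most $1$. Such an agent then has speed at most $2/\nu<1$. By Lemma~\ref{lem:network}, the squares can reach their targets within time $\nu\kappa T$ if and only if the timed system has a solution.
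\end{proof}

\section{Social distancing under the Euclidean distance}\label{sec:euclid}

We return to the Euclidean distance, without speed bounds. As in the decision problems for polygons in~\cite{FGMP}, we ask whether the width is strictly larger than $1$. We will prove:

\begin{theorem}\label{thm:euclid}
Deciding whether $\SDW_2>1$ is $\NEXP$-hard. This holds even if there are twelve Red agents, each traversing a single segment, and every Blue agent has a domain of constant complexity in which it chooses its own start and target.
\end{theorem}

Disks transmit signals only up to an error that is quadratic in the displacements, while Lemma~\ref{lem:gap} tolerates only doubly exponentially small errors. We cannot simply shrink the domains to that scale, since this would need exponentially many bits. Instead, we make the scale a variable, and let the agents force it to be small.

\subsection{Making the scale a variable}

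Let $S$ be a system from Lemma~\ref{lem:monotone}. By an affine change of each variable, we assume that all bounds are $-1\le z_i\le0$, so that the monotone variables go from $-1$ to $0$. We no longer need $S$ to be simple.

We define a set $H$ of homogeneous clauses. Its variables are a \emph{scale} $e$, a vector $Z$ that represents $ez$, and four numbers $E,\varphi,h,w$. The clauses are:
\begin{enumerate}[(H1)]
\item all clauses of $S$, with $z$ replaced by $Z$ and every constant term multiplied by $e$;
\item $0\le E,\varphi,h,w\le3e$;
\item $(\varphi\ge e\ \vee\ Z=ez^\ini)$ and $(\varphi\le2e\ \vee\ Z=ez^\fin)$;
\item $(h\ge\varphi\ \vee\ h\ge3e-\varphi)$, \ $(h\le0\ \vee\ E=e)$, \ and $(h\le0\ \vee\ e\le w)$.
\end{enumerate}
A disjunction containing an equation stands for one clause for each inequality of the equation. The ratio $\varphi/e$ will have to go from $0$ to $3$. In between, (H4) ties the scale to $E$, which will be monotone, and bounds it by $w$, which will be tiny. We use one more variable $\sigma$, which provides slack for the strict inequality. Let $\xi$ be the vector of all these variables.

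\subsection{A network of disks}

The construction has parameters $\rho\le1/100$, $\eta$ and $q$, which we will choose in this order. We use rods, splitters and crossings as in Section~\ref{sec:network}, without the sideways shifts. All splitters have $\beta=0$ and any rational $\alpha>0$. The source of a variable $\xi_i$ now has displacement $(\xi_i,0)$, and unused rods are omitted. We restrict the sources of $e$ and $\sigma$ to $0\le e\le\eta$ and $\sigma\ge0$. Instead of clause gadgets we use the following. Except in the staircase, all domains lie in the box $|x|,|y|\le\rho$.
\begin{itemize}
\item An \emph{adder} has a node that is entered by signals $\mu$ from the left and $\mu'$ from below. A rod of length $5$ with signal $(3\mu+4\mu')/5$ leaves it in direction $(\frac35,\frac45)$. This rod ends in a node with domain $y=0$, from which a rod with signal $\mu+\frac43\mu'$ leaves to the right. With adders and splitters, we can produce any nonzero linear form in $\xi$ as a signal.

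\item A \emph{stop} is a node whose domain is its home. To \emph{cap} a signal $\mu$, we add $-Ce$ to it and lead the sum into a stop. Here $C=1+3\|\mu\|_1$, where $\|\mu\|_1$ is the sum of the absolute values of the coefficients.

\item For each clause $(\lambda\le0\vee\lambda'\le0)$ of $H$ there is a \emph{test}. This is a crossing with the L-shaped domain $\min(x,y)\le0$. The signal $\lambda-\sigma$ passes through it to the right, and $\lambda'-\sigma$ passes through it upwards. Both are capped afterwards.

\item There is one \emph{squarer}. This is a node with domain $x=0$. A rod with signal $\sigma$ enters from the left and ends there. The signal $e$ passes through it upwards and is capped afterwards.

\item There is one \emph{staircase}. The signal $w$ enters a splitter with $\alpha=1$, whose upward output is capped. In place of its right output there are agents $s_0,\dots,s_q$, with homes $(1,0)$, $(2,0)$, $(2,-1)$, $(3,-1)$, $(3,-2),\dots$ relative to the splitter. Agent $s_i$ is displaced by $w_i\in[0,\frac1{10}]$, to the right if $i$ is even and downwards if $i$ is odd.
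\end{itemize}
We lay out the network as before, with the staircase leaving the drawing at its lower right corner. Two agents that are not consecutive along a rod or along the staircase (which begins at its splitter) have homes at distance at least $\sqrt2$. Their distance is therefore always larger than $1$.

The Red agents are twelve of the sources: the ten monotone coordinates of $Z$ go from $-\eta$ to $0$, the variable $E$ goes from $0$ to $\eta$, and $\varphi$ goes from $0$ to $3\eta$. All other agents are Blue.

From now on, $O(\cdot)$ hides factors of size at most $2^\poly$. They can be computed in polynomial time from $S$ and the network without its staircase, and they do not depend on $\rho$, $\eta$ or $q$. Let $\eps=10^{-2^q}$.

\begin{lemma}\label{lem:disks}
We can compute $\rho\ge2^{-\poly}$ and $K\le2^\poly$, independent of $\eta$ and $q$, such that in every placement with Euclidean separation larger than $1$:
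\begin{enumerate}[(i)]
\item $e>0$;
\item every clause of $H$ has an atom with $\lambda(\xi)\le Ke^2$;
\item $w\le\eps+Ke^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta\le2\rho$ be the largest Euclidean norm of the displacement of an agent other than $s_0,\dots,s_q$. If two consecutive agents along a rod of direction $d$ have displacements $b$ and $b'$, then $\|d+b'-b\|_2^2\ge1$ gives
\[
\langle d,b'\rangle\ \ge\ \langle d,b\rangle-\tfrac12\|b'-b\|_2^2\ \ge\ \langle d,b\rangle-2\Delta^2 .
\]
By induction from the sources, every advance along a rod with signal $\mu$ is at least $\mu(\xi)-O(\Delta^2)$. The squarer then gives $0\le\sigma\le O(\Delta^2)$, and the tests show that every clause of $H$ has an atom with $\lambda(\xi)\le O(\Delta^2)$. Applying this to the bounds in (H1) and (H2), we see that all variables have absolute value $O(e+\Delta^2)$. Hence all advances are at least $-O(e+\Delta^2)$.

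Next we show that all advances are at most $O(e+\Delta^2)$, by induction against the direction of the rods. A signal can end only at a stop or at the squarer, where the advance is $0$. The displayed inequality carries an upper bound backwards along a rod. A signal that passes through a crossing, a test or the squarer has the same advance on entering and on leaving. At a splitter, the upward output bounds $y$, and $x\le y/\alpha$. At an adder, the output bounds the displacement of the second node, and hence $3x+4y$ at the first node. Together with the lower bounds on $x$ and $y$, this bounds both inputs.

The displacement of each agent is determined by its advances. So $\Delta=O(e+\Delta^2)$. Since $\Delta\le2\rho$, a suitable $\rho\ge2^{-\poly}$ makes the second term at most $\Delta/2$, and then $\Delta=O(e)$. This proves (ii). If $e=0$, then $\Delta=0$, and consecutive rod agents have distance exactly $1$. This proves (i).

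In the staircase, $(1-w_i)^2+w_{i+1}^2\ge1$ implies $w_i\le w_i(2-w_i)\le w_{i+1}^2$. Hence $w_0\le\eps$. Let $(x,y)$ be the displacement of the splitter next to $s_0$. From $(1+w_0-x)^2+y^2\ge1$ we get that either $x\le w_0$, or $2(x-w_0)\le(x-w_0)^2+y^2\le\Delta^2$. Since $x\ge w-O(\Delta^2)$, this proves (iii).
\end{proof}

The \emph{canonical placement} of $\xi$ again makes every advance equal to its signal, except that the stops stay at home and the squarer has $x=0$. We choose $\eta\ge2^{-\poly}$ so small that $K\eta\le\frac1{10}$, and that all canonical displacements have norm at most $\rho/2$ whenever $\|\xi\|_\infty\le3\eta$.

\subsection{Correctness}

\begin{lemma}\label{lem:sound}
For a suitable $q\le\poly$, if $\SDW_2>1$, then $S$ has a solution.
\end{lemma}

\begin{proof}
Take a motion with separation larger than $1$. By Lemma~\ref{lem:disks}, we have $e>0$ throughout, and the normalized vector $\xi/e$ satisfies every clause of $H$ up to an error of $Ke\le\frac1{10}$. The ratio $\varphi/e$ starts at $0$ and ends at $3\eta/e\ge3$. So there is a time interval $J$ in which it goes from $\frac12$ to $\frac52$ and stays between these values.

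On $J$, the first clause of (H4) gives $h/e\ge\frac12-\frac1{10}>\frac1{10}$. The other clauses of (H4) therefore give
\[
|E/e-1|\le Ke
\qquad\text{and}\qquad
e\le w+Ke^2\le\eps+2Ke^2\le\eps+e/5 .
\]
Thus $e\le2\eps$, and on $J$ the error is at most $\gamma=2K\eps$. By (H1), the path $z=Z/e$ satisfies the clauses of $S$ up to $\gamma$. By (H3), it starts within $\gamma$ of $z^\ini$ and ends within $\gamma$ of $z^\fin$.

It remains to restore monotonicity. Replace each monotone coordinate $z_i$ by $\min(Z_i,0)/E$, which changes it by at most $3\gamma$. The numerator is non-positive and non-decreasing, and the denominator is positive and non-decreasing. So the new coordinate is non-decreasing, and we have an $O(\eps)$-solution of $S$. Since $\eps=10^{-2^q}$, a polynomial $q$ puts this error below the threshold of Lemma~\ref{lem:gap}. Hence $S$ has a solution.
\end{proof}

\begin{lemma}\label{lem:complete}
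If $S$ has a solution, then $\SDW_2>1$.
\end{lemma}

\begin{proof}
Keep the staircase fixed at $w_q=\frac1{10}$ and $w_i=w_{i+1}^2/2$. Then $(1-w_i)^2+w_{i+1}^2=1+w_i^2>1$. Choose $0<e_*<\min(w_0,\eta)$. We keep $\sigma=e^2/4$ at all times, and move the other variables in five stages.
\begin{enumerate}
\item Decrease $e$ from $\eta$ to $e_*$, with $Z=ez^\ini$ and $E=\varphi=h=w=0$.
\item Raise $E$ and $w$ to $e_*$, then $h$ to $3e_*$, and then $\varphi$ to $e_*$.
\item Let $Z=e_*z$, where $z$ follows the solution of $S$.
\item Raise $\varphi$ to $3e_*$, and then lower $h$ to $0$.
\item Increase $e$ to $\eta$, with $Z=ez^\fin$, $E=e$ and $\varphi=3e$.
\end{enumerate}
All clauses of $H$ hold throughout, and $\|\xi\|_\infty\le3e$. A monotone coordinate of $Z$ equals $-e$ in the first stage and $0$ in the last. So all twelve Red agents traverse their segments without backtracking.

In the canonical placements of this path, the following conditions hold with slack.
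\begin{itemize}
\item Every test has $\min(x,y)\le-\sigma$, and every displacement outside the staircase has norm at most $\rho/2$.
\item Every signal that enters a stop is at most $-e$, so the distance to the stop is at least $1+e$.
\item The squared distance from the squarer to its left neighbor is $(1-\sigma)^2+e^2\ge1+e^2/2$.
\item The distance from $s_0$ to its splitter is at least $1+w_0-e_*$.
\end{itemize}
The slack is bounded away from zero, because $e\ge e_*$. At every remaining contact along a rod, the two advances are equal.

We now perturb the placement, keeping the sources and the staircase unchanged. Proceeding from the sources, at each remaining contact we let the later advance exceed the earlier one by $\tau>0$, and at each splitter we keep $y=\alpha x$. These pairs now have distance at least $1+\tau$. Every displacement changes by $O(\tau)$. So for small enough $\tau$, all agents stay in their domains and the distances listed above stay bounded away from $1$. The resulting motion is continuous and has separation larger than $1$.
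\end{proof}

The network has polynomially many agents, and all its coordinates have polynomially many bits. Theorem~\ref{thm:euclid} therefore follows from Lemmas~\ref{lem:monotone}, \ref{lem:sound} and~\ref{lem:complete}.

\vspace{5pt}
\noindent\textbf{Remark.}
We do not know whether the Euclidean problems belong to $\NEXP$, since the proof of Lemma~\ref{lem:upper} relies on linear constraints. Also, the tests use domains with a reflex corner, which cannot be obtained by confining a disk between obstacles. We leave open whether minimizing the makespan of unit \emph{disks} in a shared polygon is $\NEXP$-hard.

\end{document}
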